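# The Orlov spectra of simple singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Orlov spectrum of the singularity category of every simple hypersurface singularity, in every dimension. It was previously known in type $A$. The generation time of an object is expressed through two Coxeter numbers. More precisely, the number of cones needed to build one object from another is governed by the Demazure powers of a single element of the Weyl group, and we find this number for all pairs of objects.

## 1. Introduction

The ground field is $\mathbb C$. Vertices of Dynkin diagrams are numbered as in Bourbaki.

Let $G$ be an object of a triangulated category $\mathcal D$. Its *generation time* $t(G)$ is the least $t$ such that every object can be obtained from $G$ using shifts, finite direct sums, direct summands and at most $t$ cones. The set of all finite generation times is the *Orlov spectrum* $\operatorname{OSpec}\mathcal D$, introduced in [O]. Its minimum is Rouquier's dimension of $\mathcal D$ [R], and its supremum is called the *ultimate dimension*. To compute the spectrum one must control all generators at once, and this has been done for few categories.

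Ballard, Favero and Katzarkov [BFK] studied the problem for the singularity category of an isolated hypersurface singularity, that is, its category of matrix factorizations. They bounded the ultimate dimension in terms of the dimension and the Loewy length of the Tjurina algebra. For the simple singularities of type $A$ they computed the whole spectrum and found that it has gaps. Takahashi [T] later obtained upper bounds for a wider class of local rings. To my knowledge, the spectra of the remaining simple singularities, of types $D_n$, $E_6$, $E_7$ and $E_8$, have not been determined.

In this paper we determine them. Consider a simple singularity with Dynkin diagram $\Delta$ and Coxeter number $h$. The problem reduces to surfaces, where the indecomposable objects $X_j$ correspond to the vertices of $\Delta$. For $G\ne0$, let $K$ be the subdiagram formed by those $j$ for which $X_j$ is not a summand of a shift of $G$. Let $h_K$ be the largest Coxeter number of a connected component of $K$, with $h_\varnothing=1$. We obtain:

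(a) an algorithm, involving only reflections of weights, for the number of cones needed to build $X_j$ from $G$;

(b) the formula
$$t(G)=\left\lfloor\frac{h-2}{h-h_K}\right\rfloor ;$$

(c) the equality $\operatorname{OSpec}\mathcal D=\{\lfloor N/k\rfloor\mid k=1,2,\dots\}$, where $N$ is given by the table

| $\Delta$ | $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $N$ | $\lfloor (n-1)/2\rfloor$ | $n-2$ | $1$ | $2$ | $2$ |

The entry for $A_n$ is the theorem of [BFK].

As in [BFK], cones are counted by means of ghost morphisms. The new point is that the ghosts form one of the ideals of the preprojective algebra attached to Weyl group elements by Iyama and Reiten and by Buan, Iyama, Reiten and Scott [IR], [BIRS]. The powers of such an ideal can be computed inside the Weyl group.

In the last section we carry out the algorithm, which gives an explicit answer for every $G$ and every $j$.

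## 2. Ghosts

**2.1.** We use the notation of [BV]. Let $\langle G\rangle_0=0$, and let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. For $m\geqslant2$, let $\langle G\rangle_m$ consist of the summands of objects $Y$ occurring in exact triangles
$$Y'\to Y\to Y''\to Y'[1],\qquad Y'\in\langle G\rangle_1,\quad Y''\in\langle G\rangle_{m-1}. \tag{1}$$
The *level* $\operatorname{lev}_GY$ is the least $m$ with $Y\in\langle G\rangle_m$. Thus $t(G)+1=\sup_Y\operatorname{lev}_GY$. The level of a direct sum is the largest level of a summand, and an exact functor applied to both $G$ and $Y$ does not increase the level.

**2.2.** Let $R=\mathbb C[[x_0,\dots,x_d]]/(f)$. Its singularity category $\mathcal D(f)$ is the stable category of maximal Cohen–Macaulay $R$-modules.

**Proposition 1.** *The categories $\mathcal D(f)$ and $\mathcal D(f+z^2)$ have the same Orlov spectrum.*

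*Proof.* Let $R^\sharp$ be the ring defined by $f+z^2$, so that $R=R^\sharp/(z)$. Taking the first syzygy over $R^\sharp$ and reducing modulo $z$ give exact functors $\Psi:\mathcal D(f)\to\mathcal D(f+z^2)$ and $\Phi:\mathcal D(f+z^2)\to\mathcal D(f)$. Knörrer proved that
$$\Phi\Psi Y\simeq Y\oplus Y[-1],\qquad \Psi\Phi Z\simeq Z\oplus Z[-1]$$
for all $Y$ and $Z$; see [Kn] or [LW, Chapter 8]. Hence
$$\operatorname{lev}_GY=\operatorname{lev}_{\Phi\Psi G}\Phi\Psi Y\leqslant\operatorname{lev}_{\Psi G}\Psi Y\leqslant\operatorname{lev}_GY .$$
Every $Z$ is a summand of an object in the image of $\Psi$, so $t(\Psi G)=t(G)$. In the same way, $\Phi$ preserves levels and generation times. $\square$

The simple singularities of a given type differ only by sums of squares of new variables. From now on, $R$ is therefore the simple *surface* singularity of type $\Delta$, and $\mathcal D$ is its singularity category.

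**2.3.** Denote the simple roots by $\alpha_i$, the fundamental weights by $\omega_i$, the Weyl group by $W$ and its longest element by $w_0$. We normalize the inner product by $(\alpha_i,\alpha_i)=2$ and define $i^*$ by $\omega_{i^*}=-w_0\omega_i$. The involution $*$ is trivial in types $D_n$ with $n$ even, $E_7$ and $E_8$. In the other types it is the reflection of the diagram.

Let $\Pi$ be the preprojective algebra of $\Delta$, graded by path length, and let $e_i$ be its vertex idempotents. We need three known facts.

(i) Every object of $\mathcal D$ is a finite sum of indecomposable objects $X_i$, $i\in\Delta$. Moreover, $\operatorname{End}_{\mathcal D}(\bigoplus_i X_i)\simeq\Pi$, with $e_i$ the projection onto $X_i$; see [A], [RV]. We write products in $\Pi$ as compositions.

(ii) The algebra $\Pi$ is Frobenius and vanishes in degrees above $h-2$. For each nonzero $a$ of degree $d$ there is an element $b$ of degree $h-2-d$ with $ab\ne0$. The Nakayama permutation of $\Pi$ is $*$; see [BBK].

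(iii) By Auslander–Reiten duality in dimension two, the shift is a Serre functor of $\mathcal D$. In view of (ii), this gives $X_i[1]\simeq X_{i^*}$.

**2.4.** Fix $G\neq0$ and put
$$J=\{j\in\Delta\mid X_j\in\langle G\rangle_1\},\qquad K=\Delta\setminus J,\qquad e_J=\sum_{j\in J}e_j.$$
By (iii), $K$ is a proper subdiagram with $K^*=K$, and every such subdiagram occurs. The quotient $\Pi/\Pi e_J\Pi$ is the preprojective algebra $\Pi_K$ of $K$.

A morphism $a:Y\to Z$ is a *ghost* if $ab=0$ for all $b:X_j\to Y$ with $j\in J$. Equivalently, all matrix entries of $a$ lie in the graded two-sided ideal
$$\mathfrak a=\{a\in\Pi\mid a\,\Pi e_J\Pi=0\}.$$
The next statement is the ghost lemma together with its converse (cf. [C], [BFK]). We include the short proof.

**Proposition 2.** *We have $\operatorname{lev}_GX_j\leqslant m$ if and only if $\mathfrak a^me_j=0$.*

*Proof.* The second condition says that every composition of $m$ ghosts starting at $X_j$ is zero. In a triangle (1), any ghost starting at $Y$ factors through $Y''$. By induction, every composition of $m$ ghosts starting at an object of $\langle G\rangle_m$ is zero.

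Conversely, put $Y_0=X_j$. Let $Y_{r+1}$ be the cone of the evaluation map $\bigoplus_{i\in J}\operatorname{Hom}(X_i,Y_r)\otimes X_i\to Y_r$. Each morphism $Y_r\to Y_{r+1}$ is a ghost. By the octahedral axiom, the fibre of $Y_0\to Y_m$ lies in $\langle G\rangle_m$. If this morphism is zero, then $Y_0$ is a summand of its fibre. $\square$

**Proposition 3.** *If $m(h-h_K)\geqslant h-1$, then $\langle G\rangle_m=\mathcal D$.*

*Proof.* Let $a\in\mathfrak a$ be nonzero of degree $d$, and choose $b$ of degree $h-2-d$ with $ab\neq0$. Then $b$ has nonzero image in $\Pi_K$. Applying (ii) to the components of $K$, we get $h-2-d\leqslant h_K-2$, that is, $d\geqslant h-h_K$. So $\mathfrak a^m$ lies in degrees at least $h-1$ and is zero. It remains to apply Proposition 2. $\square$

Since $h_K<h$, every nonzero object has finite generation time.

## 3. Algorithm

**3.1.** Let $\ell$ and $\leqslant$ be the length function and the Bruhat order on $W$. The *Demazure product* is the associative operation $\star$ on $W$ for which $x\star s_i$ is the longer of $x$ and $xs_i$. We use the following standard consequences of the subword property.

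(D1) The element $y_1\star\dots\star y_m$ is the greatest of the products $x_1\cdots x_m$ with $x_r\leqslant y_r$.

(D2) We have $y_1\star y_2=y_1x$ for some $x\leqslant y_2$.

(D3) If $x\leqslant y$, then $x\omega_j-y\omega_j$ is a nonnegative combination of simple roots.

For a weight $\gamma$, put $\pi_i\gamma=s_i\gamma$ if $(\gamma,\alpha_i)>0$, and $\pi_i\gamma=\gamma$ otherwise. For a reduced word $x=s_{i_1}\cdots s_{i_l}$, put $\pi_x=\pi_{i_1}\cdots\pi_{i_l}$. Then $\pi_x(y\omega_j)=(x\star y)\omega_j$.

**3.2.** Put $I_i=\Pi(1-e_i)\Pi$, and put $I_x=I_{i_1}\cdots I_{i_l}$ for a reduced word as above. The ideals $I_i$ are idempotent and satisfy the braid relations. Thus $I_x$ is well defined, and one has
$$I_xI_y=I_{x\star y},\qquad I_{w_0}=0; \tag{2}$$
see [IR], [BIRS] and, for Dynkin diagrams, [M].

We regard dimension vectors of left $\Pi$-modules as elements of the root lattice. The module $\Pi e_j/I_xe_j$ has dimension vector $\omega_j-x\omega_j$; see [AIRT], or [GLS] for the dual statement. Since $I_{w_0}=0$, it follows that
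$$\underline{\dim}\,I_xe_j=x\omega_j-w_0\omega_j. \tag{3}$$

**3.3.** Let $w_K$ be the longest element of the parabolic subgroup $W_K$, and put
$$w=w_0w_K .$$

**Proposition 4.** *The ghost ideal $\mathfrak a$ equals $I_w$.*

*Proof.* Each $I_i$ with $i\in K$ contains the idempotent $e_J$, so $I_{w_K}$ contains it too. The image of $I_{w_K}$ in $\Pi_K$ is zero by (2). Hence $I_{w_K}=\Pi e_J\Pi$. Since $w\star w_K=w_0$, formula (2) gives $I_w\subseteq\mathfrak a$.

We compare dimensions. Put $\rho=\sum_j\omega_j$, so that a module with dimension vector $\beta$ has dimension $(\beta,\rho)$. In a Frobenius algebra, the dimension of the left annihilator of an ideal equals the codimension of that ideal. Therefore $\dim\mathfrak a=(\rho-w_K\rho,\rho)$. On the other hand, (3) and $w_0\rho=-\rho$ give
$$\dim I_w=(w_0(w_K\rho-\rho),\rho)=(\rho-w_K\rho,\rho).\qquad\square$$

The algorithm consists in applying $\pi_w$ to $\omega_j$ until the lowest weight is reached.

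**Theorem 1.** *The level $\operatorname{lev}_GX_j$ is the least $m$ such that $\pi_w^m\,\omega_j=w_0\omega_j$. In particular, $t(G)+1$ is the least $m$ such that $w^{\star m}=w_0$.*

*Proof.* By Proposition 4 and formulas (2) and (3), the module $\mathfrak a^me_j$ has dimension vector $w^{\star m}\omega_j-w_0\omega_j$. Now apply Proposition 2. $\square$

**Corollary 1** (reduction to one component). *Let $j$ lie in a connected component $L$ of $K$. Replacing $K$ by $K'=L\cup L^*$ does not change the level of $X_j$.*

*Proof.* Let $\mathfrak a'\subseteq\mathfrak a$ be the ghost ideal for $K'$. For $i\in K'$ we have $w_K\omega_i=w_{K'}\omega_i$. So by (3), $\mathfrak ae_i=\mathfrak a'e_i$, and this module is supported on $K'^*=K'$. By induction, $\mathfrak a^me_j=\mathfrak a'^{\,m}e_j$. $\square$

**Corollary 2** (criterion for level two). *We have $\operatorname{lev}_GX_j\leqslant2$ if and only if $w_K\omega_j=x\omega_j$ for some $x\leqslant w$. In that case $w_K\omega_j-w\omega_j$ is a nonnegative combination of simple roots.*

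*Proof.* By (D1)–(D3), the equality $(w\star w)\omega_j=w_0\omega_j$ holds if and only if $wx\omega_j=w_0\omega_j$ for some $x\leqslant w$. Since $w^{-1}w_0=w_K$, this is the stated condition. The last assertion is (D3). $\square$

## 4. Spectra

**4.1.** Call a connected component $L$ of $K$ *large* if $2h_L\geqslant h+2$. Recall that the Coxeter numbers of $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ are $n+1$, $2n-2$, $12$, $18$, $30$. A large component is one of the following:

(a) $\Delta=A_n$ and $L=\{k+1,\dots,n-k\}$, with $h-h_L=2k$;

(b) $\Delta=D_n$ and $L=\{k+1,\dots,n\}$, with $h-h_L=2k$;

(c) $\Delta=D_n$ with $n$ even, and $L=A_{n-1}$ is obtained by deleting $n-1$ or $n$;

(d) $(\Delta,L)$ is $(E_7,E_6)$, $(E_7,D_6)$ or $(E_8,E_7)$.

Indeed, in type $A_n$ a large component has at least $(n+1)/2$ vertices, so it meets its mirror image and equals it. In type $D_n$, a connected subdiagram containing both $n-1$ and $n$ is as in (b). Any other connected subdiagram has type $A$, and if it is large, it has $n-1$ vertices and equals $K$. Then $K^*=K$ forces $n$ to be even. In type $E_6$ the only candidate is $L=K=D_5$, which is not stable under $*$. For $E_7$ and $E_8$ the list follows from the Coxeter numbers.

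Note that $L^*=L$ in all these cases.

**4.2.** We now show that the bound of Proposition 3 is always attained.

**Theorem 2.** *For every nonzero object $G$,*
$$t(G)=\left\lfloor\frac{h-2}{h-h_K}\right\rfloor .$$

*Proof.* By Proposition 3 and Theorem 1, it suffices to show that $w^{\star m}=w_0$ implies
$$m(h-h_K)\geqslant h-1. \tag{4}$$
If $m=1$, then $K=\varnothing$ and (4) holds. If $m\geqslant2$ and $K$ has no large component, then $2(h-h_K)\geqslant h-1$ and (4) holds again.

Otherwise, let $L$ be a large component with $h_L=h_K$. Replacing $K$ by $L$ amounts to adding summands to $G$, which does not increase $t(G)$. So we may assume that $K=L$ and $m\geqslant2$.

*Cases (a) and (b).* We use the standard coordinates $\varepsilon_a$. In case (a), $w$ interchanges $\varepsilon_a$ and $\varepsilon_{n+2-a}$ for $a\leqslant k$ and fixes the other coordinates. In case (b), it changes the signs of $\varepsilon_1,\dots,\varepsilon_k$ and fixes $\varepsilon_{k+1},\dots,\varepsilon_{n-1}$. For $r\leqslant h/2$ put
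$$F=\{\varepsilon_1,\dots,\varepsilon_r\},\qquad\delta_r(x)=\#(xF\setminus F).$$
Then $\delta_r(w)\leqslant k$, $\delta_r(w_0)=r$, and $\delta_r(xy)\leqslant\delta_r(x)+\delta_r(y)$.

The function $\delta_r$ is also nondecreasing in the Bruhat order. To see this, let $V_r$ be the span of the weight vectors with weights in $F$ in the vector representation. It is stable under the Borel subgroup. So $\dim(gV_r\cap V_r)=r-\delta_r(x)$ for all $g$ in the Bruhat cell of $x$, and this dimension can only increase on the closure of the cell.

Together with (D1), these properties give
$$\delta_r(w^{\star m})\leqslant mk. \tag{5}$$
Taking $r=\lfloor h/2\rfloor$, we obtain $2mk\geqslant h-1$, which is (4).

*Cases (c) and (d).* Here $3(h-h_K)\geqslant h-1$, so we only have to exclude $m=2$. If $w\star w=w_0$, then (D2) gives $w_K\leqslant w$. Since $w\ne w_K$, it follows that
$$\ell(w_K)<\ell(w)=\ell(w_0)-\ell(w_K).$$
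For $(D_n,A_{n-1})$, $(E_7,E_6)$ and $(E_8,E_7)$, the pair $(\ell(w_0),\ell(w_K))$ equals $(n(n-1),\,n(n-1)/2)$, $(63,36)$ and $(120,63)$ respectively. In each case this is a contradiction.

For $(E_7,D_6)$ we have $w_0=-1$, and $w=-w_K$ is the reflection in the highest root $\theta$. Since $(\theta,\omega_7)=1$, we get $w_K\omega_7-w\omega_7=2(\theta-\omega_7)$. As $(\omega_7,\omega_7)=3/2$, the coefficient of $\alpha_7$ in this vector is $-1$. This contradicts Corollary 2. $\square$

**Corollary** (the Orlov spectrum). *For a simple singularity of any dimension,*
$$\operatorname{OSpec}\mathcal D=\{\lfloor N/k\rfloor\mid k=1,2,\dots\},$$
*where $N=\lfloor(n-1)/2\rfloor$ for $A_n$, $N=n-2$ for $D_n$, $N=1$ for $E_6$, and $N=2$ for $E_7$ and $E_8$. The ultimate dimension is $N$. The spectrum has a gap precisely for $A_n$ with $n\geqslant7$ and for $D_n$ with $n\geqslant5$.*

*Proof.* By Proposition 1 we may work with surfaces. By Theorem 2, $t(G)=0$ if $K$ is empty, $t(G)\geqslant2$ if $K$ has a large component, and $t(G)=1$ otherwise.

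In type $A_n$, the diagrams $K=\{k+1,\dots,n-k\}$ with $1\leqslant k\leqslant N$ give the values $\lfloor N/k\rfloor$. These include $1$ if $n\geqslant3$, while for $n\leqslant2$ only $K=\varnothing$ is possible. By 4.1 there are no further values.

In type $D_n$, the diagrams $K=\{k+1,\dots,n\}$ with $1\leqslant k\leqslant n-2$ give the values $\lfloor(n-2)/k\rfloor$. Case (c) gives $2$, which already occurs for $k=(n-2)/2$.

In type $E$, the branch vertex taken as $K$ gives $1$, and the three pairs in (d) give $2$.

Finally, the set $\{\lfloor N/k\rfloor\}$ is an interval for $N\leqslant2$ and omits $N-1$ for $N\geqslant3$. $\square$

## 5. Examples

If $j\in J$, the level of $X_j$ is $1$. If $j$ lies in a component of $K$ that is not large, the level is $2$, by Corollary 1 and Proposition 3. If $j$ lies in a large component, we may take $K$ to be that component. The following examples cover all cases of 4.1, and so determine all levels.

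**Example 1** (the series (a) and (b)). We claim that
$$\operatorname{lev}_GX_j=\left\lceil\frac{\min(j,\,n+1-j)}k\right\rceil\ \text{ in case (a)},\qquad \operatorname{lev}_GX_j=\left\lceil\frac{\min(j,\,n-1)}k\right\rceil\ \text{ in case (b)}.$$
By Theorem 1, the levels are invariant under the reflection of the diagram. So we may assume $j\leqslant h/2$.

If $X_j$ has level $m$, then $w^{\star m}$ and $w_0$ agree on $\varepsilon_1+\dots+\varepsilon_j$. (For $j=n-1$ in type $D_n$, this weight is $\omega_{n-1}+\omega_n$.) Then (5) gives $mk\geqslant j$.

For the converse, define for $a\leqslant h/2$ the words
$$r_a=s_a\cdots s_{n+1-a}\cdots s_a\ \text{ in case (a)},\qquad r_a=s_a\cdots s_{n-2}\,s_{n-1}s_n\,s_{n-2}\cdots s_a\ \text{ in case (b)},$$
and put $r_a=1$ for $a>h/2$. The expression $w=r_1\cdots r_k$ is reduced, and $r_{a+c}$ is a subword of $r_a$ for $c\geqslant0$. So $r_{c+1}\cdots r_{c+k}\leqslant w$, and (D1) gives $r_1\cdots r_{mk}\leqslant w^{\star m}$. If $j\leqslant mk$, the left-hand side sends $\omega_j$ to $w_0\omega_j$. By (D3), so does $w^{\star m}$.

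**Example 2** (a half-spin vertex). Let $\Delta=D_n$ with $n$ even, and let $J=\{n\}$. For $j<n$, the level of $X_j$ is $2$ if $j$ is even and $3$ if $j$ is odd.

All levels are at most $3$, so it suffices to apply Corollary 2. Here $w_K$ reverses the order of the coordinates, and $w=-w_K$. For $j=n-1$, the coefficient of $\alpha_1$ in $w_K\omega_j-w\omega_j$ is $-1$, so the level is $3$.

For $j\leqslant n-2$, the weights $w_K\omega_j$ and $w\omega_j$ are $\pm(\varepsilon_{n-j+1}+\dots+\varepsilon_n)$. Let $U_\pm$ be the corresponding isotropic coordinate $j$-planes. The condition of Corollary 2 says that $U_+$ lies in the closure of the Borel orbit of $U_-$.

Put $V=V_{n-j}$. The isotropic $j$-planes in $V^\perp$ that meet $V$ trivially form an affine bundle over the variety of maximal isotropic subspaces of $V^\perp/V$. This bundle has two connected components, and the orbit of $U_-$ is dense in one of them. The images of $U_+$ and $U_-$ in the $2j$-dimensional space $V^\perp/V$ are transversal. They therefore lie in the same component exactly when $j$ is even.

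**Example 3** (the minuscule vertex of $E_7$). Let $\Delta=E_7$ and $J=\{7\}$. The levels of $X_1,\dots,X_7$ are
$$2,\ 3,\ 3,\ 3,\ 3,\ 2,\ 1.$$
For $X_6$ this follows from the Auslander–Reiten triangle $X_7\to X_6\to X_7\to X_7[1]$. For $X_1$ it follows from Corollary 2, since $w_K\omega_1=\alpha_7$ and $w\omega_1=-\alpha_7$, so that we may take $x=s_7w$.

Write $w\star w=wx$ with $x\leqslant w$, and put $u=w_0(w\star w)=w_Kx$. By Theorem 1, $u$ fixes $\omega_j$ exactly when $X_j$ has level at most $2$. Hence $u$ lies in the subgroup of type $D_4$ generated by $s_2,s_3,s_4,s_5$, and $x\in W_K$.

The weight $\omega_7$ is minuscule, and $\alpha_7$ has coefficient $3$ in $\omega_7-w\omega_7=2\omega_7$. So at least three of the $27$ letters of a reduced word for $w$ are $s_7$. It follows that $\ell(x)\leqslant24$ and $\ell(u)\geqslant36-24=12$. Thus $u$ is the longest element of type $D_4$, and it moves each of $\omega_2,\dots,\omega_5$.

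**Example 4** (the residue field). Let $G$ be the residue field of $R$, viewed in the singularity category. By Auslander's fundamental sequence [A], $J$ consists of the neighbours of the extending vertex. So $K$ consists of the simple roots orthogonal to $\theta$, and $w=s_\theta$.

Let $m_j=(\theta,\omega_j)$, which is the rank of $X_j$. Let $d_j$ be the least degree of a connected curve of genus zero through two general points of the flag variety attached to $\omega_j$. Buch and Mihalcea [BM] showed that the curves of degree $m\,m_j$ through the base point sweep out the Schubert variety of $s_\theta^{\star m}$. Theorem 1 therefore gives
$$\operatorname{lev}_GX_j=\lceil d_j/m_j\rceil .$$
By [Ba], $\sum_j d_j\alpha_j$ is the sum of the roots in Kostant's cascade. In the two remaining cases of 4.1 we obtain:

| $\Delta$ | $(m_j)$ | $(d_j)$ | levels |
|---|---|---|---|
| $E_7$ | $2,2,3,4,3,2,1$ | $2,5,6,8,7,4,3$ | $1,3,2,2,3,2,3$ |
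| $E_8$ | $2,3,4,6,5,4,3,2$ | $4,8,10,14,12,8,6,2$ | $2,3,3,3,3,2,2,1$ |
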